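# Two bits suffice: betting and frequency characterizations of Martin-Löf randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Meng recently proved that computable strategies betting on single bits, in any order, do not characterize Martin-Löf randomness. We prove that they do as soon as the gambler may also ask whether two bits are equal. Two fixed total strategies suffice, and their $t$-th question can be confined to bits within distance 60 of position $t$. The same change makes von Mises' frequency definition exact: a sequence is Martin-Löf random if and only if every infinite subsequence selected with the help of such comparisons has limiting frequency $1/2$. Using the recent theorem that the Bellaterra graphs are expanders, we also show that a sequence is Martin-Löf random if and only if it and its image under an explicit three-state automaton are both Kolmogorov–Loveland stochastic.

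## 1. Introduction

Martin-Löf (ML) randomness is defined by tests that are only computably enumerable. Two older ideas are that no gambling system should win on a random sequence, and that no selection rule should extract a biased subsequence from it. A long-standing problem is whether a natural *computable* version of either idea gives exactly ML-randomness. The main candidate was Kolmogorov–Loveland (KL) randomness [MSU], in which the gambler chooses the order in which bits are revealed.

### Previous results

On the negative side:

- Frequency conditions are too weak for monotone selection rules (Ville [V]) and for KL selection rules (Shen [S]).
- Petrović [P2] proved that KL strategies lose a betting game on small open sets.
- Liu and Meng [LM] then proved that KL-randomness is strictly weaker than ML-randomness. Kjos-Hanssen [K] deduced that it depends on the base.

On the positive side:

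- In every computable splitting of a KL-random sequence, one half is ML-random [MMNRS].
- ML-randomness is characterized by computable bets on *arbitrary clopen sets* [MMS]. Two strategies that always split into clopen halves of equal measure suffice (Petrović [P1]; see also [R2]). These results place no bound on the number of bits in a question.
- It is also characterized by the expected capital of probabilistic strategies [BM].
- Petrović [P3] gave a one-to-many encoding, which stores the $n$-th bit at a position of order $2^n$, such that one of two KL strategies wins on every code of a nonrandom sequence.

We close the gap between one-bit questions and arbitrary clopen questions, for frequencies as well as for betting.

### Definitions

Write $X=X_0X_1\cdots\in2^\omega$, let $X{\restriction}n$ be its prefix of length $n$, and let $\lambda$ be the fair-coin measure. A *question* is a function of the form $X\mapsto X_i$, or $X\mapsto X_i\oplus X_j$ with $i\ne j$.

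A **comparison scan** is a total computable map from the string of answers received so far to the next question. It may never ask a question whose answer follows from earlier answers. Equivalently, its questions along any run are linearly independent over $\mathbb F_2$. Under $\lambda$, every answer is therefore a fair coin given the earlier ones. A **KL scan** is a scan that asks only single-bit questions.

A **strategy** is a scan together with a total computable rational stake $s\in[-1,1]$, chosen before each answer. Capital starts at 1, and the answer $y$ multiplies it by $1+s(2y-1)$. The strategy *succeeds* on $X$ if its capital is unbounded.

A **selection rule** is a scan that computably marks some of its single-bit questions before they are answered. $X$ *passes* the rule if the sequence of marked bits is finite or has limiting frequency of ones equal to $1/2$.

$X$ is *KL-random* if no strategy with a KL scan succeeds on it. It is *KL-stochastic* if it passes every selection rule with a KL scan.

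### Results

**Theorem 1.** *For $X\in2^\omega$ the following are equivalent.*

- *(a) $X$ is ML-random.*
- *(b) No comparison strategy succeeds on $X$.*
- *(c) $X$ passes every comparison selection rule.*

*Moreover, there are two fixed strategies, and finitely many selection rules using the same two scans, such that for every non-ML-random $X$, one of the strategies succeeds and $X$ fails one of the rules. The rules select bits in increasing order of position. The two scans can be chosen to have either one of these properties:*

- *(i) one of them is a KL scan;*
- *(ii) in both, the $t$-th question involves only positions within distance 60 of $t$.*

Both occurrences of "two" are optimal. One-bit questions do not suffice by [LM], and one strategy does not suffice (Section 7). To my knowledge, (c) is the first characterization of ML-randomness by frequency stability under computable selection rules.

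The second theorem uses only the classical KL notions. The *Bellaterra automaton* defines three maps on finite and infinite binary sequences:

$$
\begin{aligned}
T_1(0x)&=0\,T_2(x), & T_2(0x)&=0\,T_3(x), & T_3(0x)&=1\,T_1(x),\\
T_1(1x)&=1\,T_3(x), & T_2(1x)&=1\,T_2(x), & T_3(1x)&=0\,T_1(x).
\end{aligned}
$$

Put $T=T_1$.

**Theorem 2.** *For $X\in 2^\omega$ the following are equivalent.*

- *(a) $X$ is ML-random.*
- *(b) $X$ and $T(X)$ are both KL-random.*
- *(c) $X$ and $T(X)$ are both KL-stochastic.*

*Two fixed KL strategies suffice in (b), one playing on $X$ and one on $T(X)$. Finitely many fixed rules suffice in (c).*

Thus the ML-random sequences form the largest class of KL-stochastic sequences that is closed under $T$. Theorem 2 uses a result from a recent preprint, Fact B below. Theorem 1 does not depend on it.

### Method

Two players each leave a bounded number of bits unknown and learn everything else, in different coordinates. Their states of knowledge are the vertices of a bipartite graph whose edges are the possible prefixes of $X$. If these graphs are expanders, each player can time a single bet so that, on any sequence in a given small open set, at least one of the two bets wins at better than even odds. The players then start again on the tail.

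The idea that the later of two players can use an enumeration time comes from [MMNRS]. Restarting two strategies on a common prefix also appears in [P3]. Our use of extremal sets is modelled on online matching in expanders [FFP], and building expanders by repeated lifts goes back to [BL].

## 2. Tools

We use Hall's marriage theorem and the following standard facts [DH]:

- There is a universal ML-test.
- Every tail of a non-ML-random sequence is non-ML-random.
- Total computable measure-preserving maps preserve ML-randomness.
- An ML-random sequence defeats every computable left-to-right betting strategy and selection rule.

The map from $X$ to the answer sequence of a scan is total, computable and measure-preserving. So is $T$. Hence **(a) implies (b) and (c) in both theorems**. The rest of the paper proves the converses.

**Fact A** (Marcus, Spielman and Srivastava [MSS, Theorem 1.4]). *Let $z_1,\dots,z_N$ be independent, finitely supported random vectors in a finite-dimensional Euclidean space, and let $\mu,\nu>0$. Suppose $\sum_i\mathbb E\,z_iz_i^{\mathsf T}\preceq\mu I$ and $\mathbb E\|z_i\|^2\le\nu$ for all $i$. Then, with positive probability,*
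$$\Big\|\sum_i z_iz_i^{\mathsf T}\Big\|\le(\sqrt\mu+\sqrt\nu)^2 .$$

The theorem is stated there for $\sum_i\mathbb E\,z_iz_i^{\mathsf T}=I$. To obtain this form, add constant vectors of squared length at most $\nu$ along the eigenvectors of $\mu I-\sum_i\mathbb E\,z_iz_i^{\mathsf T}$ until the sum is $\mu I$, and rescale.

**Fact B** (the Bellaterra graphs are Ramanujan [Bel]). *For every $n$, the operator $(Mg)(u)=g(T_1u)+g(T_2u)+g(T_3u)$ has $L^2$ norm at most $2\sqrt2$ on the mean-zero functions on $\{0,1\}^n$.*

Any uniform bound below 3, as conjectured in [MP], would serve equally well.

## 3. One round

An *isometry* is a map of the form $\Phi(X)_n=X_n\oplus\psi(X{\restriction}n)$, where $\psi$ is a bit-valued function on strings. It permutes the strings of each length and respects prefixes. If $\psi$ is computable, so are $\Phi$ and $\Phi^{-1}$.

Fix integers $w,L\ge1$ and sets $H_0,H_1\subseteq\{0,\dots,w-1\}$. Put $n_j=w+jL$. A **board** is a pair $(\Phi_0,\Phi_1)$ of computable isometries.

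Two strings $x,x'$ of length $n_j$ lie in the same **$i$-cell** of level $j$ if $\Phi_i(x)$ and $\Phi_i(x')$ agree outside $H_i$. An $i$-cell has $2^{|H_i|}$ members. They are distinguished by their **hidden words**, the restrictions of $\Phi_i(x)$ to $H_i$.

The board is **$\rho$-mixing** if, for every $j$ and all real functions $f,g$ on $\{0,1\}^{n_j}$ with $f$ constant on 0-cells and $g$ constant on 1-cells,
$$|\mathbb E fg-\mathbb E f\,\mathbb E g|\le\rho\,\|f\|_2\|g\|_2. \tag{1}$$
Expectations and norms here refer to the uniform probability measure.

Let $G_j$ be the bipartite multigraph whose vertices are the 0-cells and the 1-cells of level $j$. Each string of length $n_j$ is an edge joining its two cells. For a vertex set $S$, put
$$v(S)=2^{-n_j}\sum_{c\in S}|c|,\qquad e(S)=2^{-n_j}\,\#\{\text{edges with both ends in }S\}.$$

Each cell $c$ of level $j$ has $2^L$ **lifts** at level $j+1$, one for each value of the next $L$ bits of $\Phi_i$. Truncation maps each lift bijectively onto $c$. Consequently, the $2^L$ extensions of an edge form a perfect matching between the lifts of its two ends. Write $\widetilde S$ for the set of all lifts of members of $S$. Then $v(\widetilde S)=v(S)$ and $e(\widetilde S)=e(S)$.

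**Proposition 3.** *Let $\rho/2<\theta<1$, with $\theta2^{|H_0|}$ and $\theta2^{|H_1|}$ integers. There is $\varepsilon>0$, depending only on $w,\rho,\theta$, with the following property.*

*Given a $\rho$-mixing board and an effectively open set $U$ with $\lambda(U)\le\varepsilon$, one can compute:*

- *vertex sets $S_j$ of $G_j$, with $S_0=\varnothing$ and $\widetilde S_{j-1}\subseteq S_j$;*
- *for each "new" cell $c\in S_j\setminus\widetilde S_{j-1}$, a "forecast" $F(c)\subseteq c$ of size $\theta|c|$.*

*These satisfy:*

1. *If $Z\in U$, then for some $j$ both cells of $Z{\restriction}n_j$ lie in $S_j$.*
2. *Every edge with both ends in $S_j$, but not both in $\widetilde S_{j-1}$, belongs to $F(c)$ for one of its new ends $c$.*

*Proof.* Choose rationals $\eta,\kappa$ with $\rho/2<\eta<\kappa<\theta$. Choose a rational $\delta$ with $0<\delta\le4\eta-2\rho$, and an integer $d\ge1$ with $\kappa+1/d\le\theta$.

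**Step 1: small sets span few edges.** Let $S$ be a vertex set. Let $a$ and $b$ be the densities of the union of its 0-cells and of the union of its 1-cells, so that $v(S)=a+b$. Applying (1) to the indicators of these unions gives
$$e(S)\le ab+\rho\sqrt{ab}\le v(S)^2/4+\rho\, v(S)/2.$$
Hence
$$v(S)\le\delta\ \Longrightarrow\ e(S)\le\eta\, v(S). \tag{2}$$

**Step 2: the sets $S_j$.** Put
$$K=\frac{\kappa}{\kappa-\eta},\qquad \varepsilon=\frac{\delta}{2^{w+1}K(1+2^w)^d},\qquad \varphi(S)=e(S)-\kappa\, v(S).$$
Choose computable sets $U_j\subseteq\{0,1\}^{n_j}$, with $U_0=\varnothing$, such that the clopen sets they generate increase to $U$. Let $R_j$ be the set of ends of edges in $U_j$. Then $\widetilde R_{j-1}\subseteq R_j$ and $v(R_j)\le2^{w+1}\varepsilon$.

For $j\ge1$, let $S_j$ maximize $\varphi$ among the sets $S\supseteq\widetilde S_{j-1}\cup R_j$ with $v(S)\le\delta$. This is a finite search. We show by induction that such sets exist, and that
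$$\varphi(S_j)\ge-\kappa\, v(R_j),\qquad v(S_j)\le K\,v(R_j)\le\delta(1+2^w)^{-d}. \tag{3}$$

This is clear for $j=0$. Given (3) for $j-1$, both $v(\widetilde S_{j-1})$ and $v(R_j)$ are at most $\delta/2$. So $\widetilde S_{j-1}\cup R_j$ is a candidate. Since $\widetilde R_{j-1}\subseteq\widetilde S_{j-1}\cap R_j$,
$$\varphi(S_j)\ge\varphi(\widetilde S_{j-1}\cup R_j)\ge\varphi(S_{j-1})-\kappa\big(v(R_j)-v(R_{j-1})\big)\ge-\kappa\, v(R_j).$$
By (2) we also have $\varphi(S_j)\le-(\kappa-\eta)v(S_j)$. This proves (3). Property 1 holds because $R_j\subseteq S_j$.

Adding all neighbours to a vertex set multiplies $v$ by at most $1+2^w$. By (3), the set $B_j$ of vertices within distance $d$ of $S_j$ therefore has $v(B_j)\le\delta$. Maximality gives
$$S_j\subseteq S\subseteq B_j\ \Longrightarrow\ \varphi(S)\le\varphi(S_j). \tag{4}$$
This also holds for $j=0$, since $B_0=\varnothing$.

**Step 3: new cells bring few edges.** Let $j\ge1$ and write $O=\widetilde S_{j-1}$. We claim that every $N\subseteq S_j\setminus O$ satisfies
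$$e(O\cup N)-e(O)\le\theta\, v(N). \tag{5}$$

Define the *depth* of a cell in $N$ to be the distance in $G_{j-1}$ from its truncation to $S_{j-1}$. Depths are at least 1 and may be infinite. For some $\ell\in\{1,\dots,d\}$, the cells of $N$ of depth exactly $\ell$ have total $v$ at most $v(N)/d$. Let $N_1$ consist of the cells of $N$ of depth at most $\ell$, and put $N_2=N\setminus N_1$.

No edge joins $N_2$ to $O$. Every edge between $N_1$ and $N_2$ has an end of depth $\ell$. Applying (2) to $N_2$, we get
$$e(O\cup N)\le e(O\cup N_1)+v(N)/d+\eta\, v(N_2). \tag{6}$$

For a vertex $c$ of $G_{j-1}$, let $p(c)$ be the fraction of its lifts that lie in $O\cup N_1$. For $0\le t<1$ put $S^t=\{c:p(c)>t\}$. Then $S_{j-1}\subseteq S^t\subseteq B_{j-1}$.

The extensions of an edge with ends $c,c'$ form a perfect matching. So at most a fraction $\min(p(c),p(c'))$ of them have both ends in $O\cup N_1$. Therefore
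$$e(O\cup N_1)\le\int_0^1e(S^t)\,dt,\qquad v(O\cup N_1)=\int_0^1v(S^t)\,dt.$$
By (4), $\varphi(O\cup N_1)\le\varphi(S_{j-1})=\varphi(O)$. That is, $e(O\cup N_1)\le e(O)+\kappa\, v(N_1)$. Substituting into (6) proves (5).

**Step 4: the forecasts.** Let $E$ be the set of edges with both ends in $S_j$ but not both in $O$. For $E'\subseteq E$, let $N$ be the set of new ends of edges in $E'$. Every edge of $E'$ lies inside $O\cup N$ and not inside $O$. So (5) gives
$$|E'|\le\sum_{c\in N}\theta|c|.$$
Apply Hall's theorem with $\theta|c|$ copies of each new cell $c$. It assigns each edge of $E$ to one of its new ends, with at most $\theta|c|$ edges assigned to $c$. Find such an assignment by search. Let $F(c)$ be the set of edges assigned to $c$, enlarged within $c$ to size exactly $\theta|c|$. This gives property 2. ∎

## 4. Infinitely many rounds

Fix $w,L,H_0,H_1,\rho,\theta$ as in Proposition 3, and assume also that $\theta<1/2$. Suppose each string $\sigma$ is computably assigned one of finitely many $\rho$-mixing boards $(\Phi_0^\sigma,\Phi_1^\sigma)$. Let $U$ be a level of a universal ML-test with $\lambda(U)\le\varepsilon$. Apply Proposition 3 to $U$ on each of these boards.

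**Rounds.** We cut $X$ into consecutive pieces, one for each round. Suppose the earlier rounds have consumed $\sigma$, and write $X=\sigma Z$. Use the board assigned to $\sigma$.

Let $\tau_i$ be the least $j$ such that the $i$-cell of $Z{\restriction}n_j$ lies in $S_j$, or $\infty$ if there is none. Put $\tau=\max(\tau_0,\tau_1)$. This is the first level at which both cells lie in $S_j$. If $\tau<\infty$, the round consumes $Z{\restriction}n_\tau$. Otherwise it consumes all of $Z$.

Write $X=x^1x^2\cdots$ for this decomposition, and put
$$\Psi_i(X)=\Phi_i^{\varnothing}(x^1)\,\Phi_i^{x^1}(x^2)\,\Phi_i^{x^1x^2}(x^3)\cdots .$$
Whether a round ends after $n$ bits is decidable from $X{\restriction}n$. So $\Psi_0$ and $\Psi_1$ are computable isometries.

**The players.** Player $i$ is the following KL strategy on $\Psi_i(X)$. At the start of a round it has read exactly the first $|\sigma|$ bits, so it knows $\sigma$. Positions below are counted from the start of the round.

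1. It reads from left to right with stake zero, skipping $H_i$. On reaching length $n_j$ it knows its own cell $c$, and checks whether $c\in S_j$.
2. When this first happens, at level $\tau_i$, the cell $c$ is new. The player now reads the hidden word. It bets so that its capital is multiplied by $1/(2\theta)$ if $Z{\restriction}n_{\tau_i}\in F(c)$, and by $1/(2(1-\theta))$ otherwise.
3. It now knows the prefix of $Z$ itself, so it can compute the other player's cell too. It reads on with stake zero until level $\tau$, which may be the present level. Then it starts the next round.

The payoff in step 2 is a positive function of the hidden word with mean 1. The player realizes it by making its capital proportional, after each hidden bit, to the conditional mean of the payoff. This works for any order of reading the hidden bits. Unless stated otherwise, we use increasing order.

Every decision is a finite computation, and the player always asks a further question. Since $\Psi_i$ is a bijection, this defines a total KL strategy. The players do not communicate.

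The strategies have two properties.

**(P1)** All stakes come from a fixed finite set $\Sigma$. Each player makes at most $w$ nonzero stakes per round, all on single-bit questions.

Indeed, a stake depends only on the forecast viewed as a set of hidden words, the reading order, and the hidden bits already seen.

**(P2)** If $X$ is not ML-random, then every round ends, and the capitals $C_0(r),C_1(r)$ after $r$ rounds satisfy
$$C_0(r)\,C_1(r)\ge\Gamma^r,\qquad\text{where }\ \Gamma=\frac1{4\theta(1-\theta)}>1 .$$

Indeed, every tail $Z$ of $X$ lies in $U$, so $\tau<\infty$ by property 1. By property 2, $Z{\restriction}n_\tau$ belongs to the forecast of a player whose cell is new at level $\tau$. That player multiplies its capital by $1/(2\theta)$. The other multiplies its capital by at least $1/(2(1-\theta))$.

For $i\in\{0,1\}$ and nonzero $s\in\Sigma$, let *rule $(i,s)$* use the scan of player $i$ and select the bits on which that player stakes $s$.

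**Lemma 4.** *Suppose two strategies satisfy (P1) and (P2), and $X$ is not ML-random. Then one of the strategies succeeds. Moreover, one of the rules $(i,s)$ selects an infinite sequence whose frequency of ones does not tend to $1/2$.*

*Proof.* The first assertion is immediate from (P2).

Let $D_{i,s}(r)$ be the number of ones minus the number of zeros selected by rule $(i,s)$ in the first $r$ rounds. Since $u\ge\ln(1+u)$,
$$\sum_{i,s}s\,D_{i,s}(r)\ \ge\ \ln\big(C_0(r)C_1(r)\big)\ \ge\ r\ln\Gamma .$$
Each rule selects at most $wr$ bits in these rounds. If every selected sequence were finite or had limiting frequency $1/2$, every $D_{i,s}(r)$ would be $o(r)$. This is impossible, because the sum has finitely many terms. ∎

It remains to construct mixing boards.

## 5. Boards made of comparisons

Choose integers $k\ge2$ and $m\ge L\ge1$ with $k(1-1/k)^L\le1/2$. Put
$$w=m+k,\qquad H_0=\{0,\dots,m-1\},\qquad H_1=\{m,\dots,w-1\}.$$
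Both isometries will be the identity on the first $w$ bits. So the hidden word of $x$ for player $i$ is simply $x|_{H_i}$.

For $\Phi_0$ we allow two choices, corresponding to (i) and (ii) in Theorem 1:

- (i) $\Phi_0$ is the identity;
- (ii) $\Phi_0(x)_n=x_n\oplus x_{n-w}$ for $n\ge w$.

Since $L\le w$, in both cases there is a function $\beta$ with values in $\mathbb F_2^L$ such that
$$\Phi_0(xy)=\Phi_0(x)\,\big(y\oplus\beta(x)\big)\qquad(|x|=n_j,\ |y|=L).$$

We define $\Phi_1$ level by level. For each 1-cell $c$ of level $j$ we choose a surjection $\alpha_c:\{0,\dots,L-1\}\to H_1$. For $x\in c$ and $|y|=L$, we then put
$$\Phi_1(xy)=\Phi_1(x)\,\big(y\oplus\gamma(x)\big),\qquad\gamma(x)_p=x_{\alpha_c(p)} .$$
In words, player 1 compares each new bit with one of its $k$ hidden bits. The choice of hidden bit depends only on what the player already knows.

**Proposition 5.** *Let $\rho$ be a rational with $\rho\ge\sqrt{2/k}+2^{(L-m)/2}$. For either choice of $\Phi_0$, the maps $\alpha_c$ can be chosen computably so that the board is $\rho$-mixing.*

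*Proof.* First, a 0-cell and a 1-cell share at most one string. Indeed, strings in the same 0-cell agree on $H_1$, and the members of a 1-cell are distinguished by their bits on $H_1$.

We prove (1) by induction on $j$. At level 0, $f$ depends only on $x|_{H_1}$ and $g$ only on $x|_{H_0}$. So they are independent and (1) holds.

Assume (1) at level $j$, and put $\Omega=\{0,1\}^{n_j}$. For $s\in\mathbb F_2^L$ define subspaces of $\mathbb R^\Omega$:
$$V_s=\{(-1)^{s\cdot\beta}h: h\text{ is constant on 0-cells}\},$$
$$W_s=\{(-1)^{s\cdot\gamma}h: h\text{ is constant on 1-cells}\}.$$
Let $P_s$ and $Q_s$ be the orthogonal projections onto $V_s$ and $W_s$. Only $Q_s$ depends on the maps $\alpha_c$ now being chosen.

**Reduction.** It suffices to arrange that
$$\|P_sQ_sP_s\|\le\rho^2\qquad\text{for all }s\ne0. \tag{7}$$
To see this, take $f,g$ as in (1) at level $j+1$. Expand $f(xy)=\sum_sf_s(x)(-1)^{s\cdot y}$, and expand $g$ in the same way. The value $f(xy)$ depends only on the 0-cell of $x$ and on $y\oplus\beta(x)$. Hence $f_s\in V_s$, and likewise $g_s\in W_s$. Now
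$$\mathbb Efg-\mathbb Ef\,\mathbb Eg=\big(\mathbb Ef_0g_0-\mathbb Ef_0\,\mathbb Eg_0\big)+\sum_{s\ne0}\mathbb Ef_sg_s .$$
Apply the induction hypothesis to the first term. To the others apply (7), which says that $\|P_sQ_s\|\le\rho$. The absolute value is then at most $\rho\sum_s\|f_s\|_2\|g_s\|_2$. By Cauchy–Schwarz and Parseval, this is at most $\rho\|f\|_2\|g\|_2$.

**Random choice.** From now on, use the standard Euclidean inner product on $\mathbb R^\Omega$. This does not change the projections or their operator norms. Choose the $\alpha_c$ independently and uniformly among surjections. For each 1-cell $c$, put
$$b_{c,s}=2^{-k/2}(-1)^{s\cdot\gamma}\,\mathbf 1_c .$$
For fixed $s$, these vectors form an orthonormal basis of $W_s$. So $Q_s=\sum_cb_{c,s}b_{c,s}^{\mathsf T}$.

Similarly, the vectors $2^{-m/2}(-1)^{s\cdot\beta}\mathbf 1_a$, for 0-cells $a$, form an orthonormal basis of $V_s$. The $2^k$ members of $c$ lie in distinct 0-cells. Therefore
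$$\|P_sb_{c,s}\|^2=2^k\cdot2^{-k}\cdot2^{-m}=2^{-m}. \tag{8}$$

The map $x\mapsto x|_{H_1}$ is a bijection from $c$ onto $\mathbb F_2^{H_1}$. So the functions
$$\chi_{c,t}(x)=2^{-k/2}(-1)^{t\cdot x|_{H_1}}\,\mathbf 1_c(x),\qquad t\in\mathbb F_2^{H_1},$$
form an orthonormal basis of the functions supported on $c$. We have $b_{c,s}=\chi_{c,t}$, where $t$ is the sum of the unit vectors indexed by $\alpha_c(p)$, over all $p$ with $s_p=1$.

Let $s\ne0$ and fix $p$ with $s_p=1$. If the other values of $\alpha_c$ are held fixed, the $k$ choices of $\alpha_c(p)$ give $k$ different vectors $t$. So for a uniformly random *function* $\alpha_c$, every $t$ has probability at most $1/k$. Such a function is surjective with probability at least $1-k(1-1/k)^L\ge1/2$. For a uniformly random *surjection*, every $t$ therefore has probability at most $2/k$. The 1-cells partition $\Omega$, so
$$\sum_c\mathbb E\,b_{c,s}b_{c,s}^{\mathsf T}\preceq\frac2k\,I\qquad(s\ne0). \tag{9}$$

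**All $s$ at once.** Take further independent uniform signs $\xi_{c,s}$, and put
$$z_c=\bigoplus_{s\ne0}\xi_{c,s}P_sb_{c,s}\ \in\ \bigoplus_{s\ne0}\mathbb R^\Omega .$$
The vectors $z_c$ are independent, and $\|z_c\|^2\le2^{L-m}$ by (8). The signs make $\mathbb E\,z_cz_c^{\mathsf T}$ block diagonal. So (9) gives $\sum_c\mathbb E\,z_cz_c^{\mathsf T}\preceq(2/k)I$.

By Fact A, some outcome satisfies $\|\sum_cz_cz_c^{\mathsf T}\|\le\rho^2$. The diagonal block of this matrix with index $s$ is $P_sQ_sP_s$. Hence that outcome satisfies (7).

**Computability.** At each level there are finitely many choices of the maps $\alpha_c$. Condition (7) says that the rational matrices $\rho^2I-P_sQ_sP_s$ are positive semidefinite, which is decidable. Take the first choice that works. ∎

### Proof of Theorem 1

Take $k=8$, $L=24$ and $m=28$, so that $w=36$. Then $k(1-1/k)^L\le8e^{-3}<1/2$, and Proposition 5 applies with $\rho=3/4$. Apply Section 4 with $\theta=7/16$, using this board in every round.

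Bit $n$ of $\Psi_i(X)$ is either $X_n$ or $X_n\oplus X_{n'}$ for some $n'<n$. When player $i$ is about to read that bit, it can compute from its earlier answers which question this is. For player 1, this holds because $\alpha_c$ depends only on its own cell. The questions have distinct largest indices, so they are linearly independent.

Both players are therefore comparison strategies on $X$. Their hidden bits are actual bits of $X$, so (P1) holds for them as strategies on $X$. Lemma 4 now shows that every non-ML-random $X$ violates (b) and (c), with the fixed witnesses claimed. Bits are selected in increasing order. With choice (i) of $\Phi_0$, player 0 uses a KL scan.

For (ii), use the second choice of $\Phi_0$, and count positions from the start of the round. At level $j$, give each $h\in H_i$ a *representative* $h'\in[n_j-w,n_j)$:

- For player 0, take $h'\equiv h\pmod w$.
- For player 1, take $h'=h$ if $j=0$. Otherwise take $h'=n_{j-1}+p$, where $c$ is the player's cell at level $j-1$ and $p$ is least with $\alpha_c(p)=h$. Such a $p$ exists by surjectivity.

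In both cases $Z_h\oplus Z_{h'}$ is a sum of questions already asked, so the player knows its value. Distinct $h$ have distinct representatives. Now make two changes.

- Player 1 asks $Z_{n_j+p}\oplus Z_{h'}$ in place of $Z_{n_j+p}\oplus Z_h$.
- When betting at level $j$, each player asks $Z_{h'}$ in place of $Z_h$, in increasing order of $h'$. It negates the stake if $Z_h\oplus Z_{h'}=1$.

Each new question differs from the old one by a sum of earlier questions. So independence, the players' knowledge and their payoffs are unchanged. Properties (P1) and (P2) still hold, and Lemma 4 applies. Selected positions still increase.

Finally, at the start of a round, the number of questions asked equals the number of positions consumed. So we may count both from the start of the round. The questions asked before level 0 is reached have their numbers and positions in $[0,w)$. The bets at level $j$, and the questions leading from level $j$ to level $j+1$, have their numbers and positions in $[n_j-w,\,n_j+L)$. Since $w+L=60$, this proves (ii). ∎

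## 6. Proof of Theorem 2

Take $w=6$, $L=1$ and $H_0=H_1=\{0,\dots,5\}$. Write $q\cdot z$ for the state that the automaton reaches from state $q$ on input $z$. Thus
$$T_q(zu)=T_q(z)\,T_{q\cdot z}(u).$$
Each $T_q$ is a computable isometry. We show that the three boards $(\mathrm{id},T_q)$ are $\rho$-mixing with $\rho=(2\sqrt2+1)/4$.

From state 1 or 2, the eight inputs of length 3 lead to the states $1,2,3$ with multiplicities $(2,3,3)$. From state 3, the multiplicities are $(4,2,2)$. Let $\pi$ be the distribution of $q\cdot z$ for uniform $z\in\{0,1\}^6$. Conditioning on the first three bits shows that $\pi(p)\ge1/4$ for each state $p$.

Let $f,g$ be as in (1). Subtracting their means does not increase their norms, so assume both have mean zero. For $|z|=6$ we can write
$$f(zu)=f'(u),\qquad g(zu)=g'(T_{q\cdot z}u).$$
Each $T_p$ is a bijection, so $f',g'$ have the same means and norms as $f,g$. Therefore
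$$\mathbb Efg=\sum_p\pi(p)\,\mathbb E\big[f'\cdot(g'\circ T_p)\big]
=\tfrac14\,\mathbb E[f'\cdot Mg']+\sum_p\big(\pi(p)-\tfrac14\big)\,\mathbb E\big[f'\cdot(g'\circ T_p)\big].$$
The coefficients in the last sum are nonnegative and add up to $1/4$. By Fact B and Cauchy–Schwarz, $|\mathbb Efg|\le\rho\|f\|_2\|g\|_2$.

Since $\rho<0.96<31/32$, Section 4 applies with $\theta=31/64$. Assign to the prefix $\sigma$ the board $(\mathrm{id},T_{1\cdot\sigma})$. Then $\Psi_0$ is the identity and $\Psi_1=T$, wherever the rounds end. So player 0 is a KL strategy on $X$, and player 1 is a KL strategy on $T(X)$. By Lemma 4, every non-ML-random $X$ violates (b) and (c). ∎

If Fact B is replaced by any uniform bound $\Lambda<3$, the same proof works with $\rho=(\Lambda+1)/4$, $\theta=\frac12-2^{-w}$ and $w$ large enough.

## 7. Consequences and sharpness

**One strategy is not enough.** Given a comparison strategy, compute an answer sequence along which its capital never increases. The sequences that produce the first $t$ of these answers form a computable clopen set of measure $2^{-t}$. These sets are nested, so their intersection is nonempty. Its members are not ML-random, and the strategy succeeds on none of them.

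**Corollary 6.** *There is a computable isometry $\Psi$ such that $X$ is ML-random if and only if $X$ and $\Psi(X)$ are both KL-stochastic, and also if and only if both are KL-random. Moreover, $\Psi$ maps some KL-random sequence to a sequence that is not even KL-stochastic.*

*Proof.* By Theorem 2 we may take $\Psi=T$. To avoid Fact B, take instead $\Psi=\Psi_1$ from case (i) of the proof of Theorem 1, where $\Psi_0$ is the identity, and apply Lemma 4.

For the last assertion, take a KL-random $X$ that is not ML-random [LM]. It is KL-stochastic, as is every KL-random sequence [MMNRS]. So $\Psi(X)$ is not. ∎

In particular, Rute's *automorphism randomness* [R1], which requires every image under a computable measure-preserving automorphism to be KL-random, coincides with ML-randomness.

Finally, one comparison strategy reverses the outcome of the betting game of [P2].

**Corollary 7.** *For every bound $h\ge1$ there is $\varepsilon>0$ with the following property. From an enumeration of an open set $U$ with $\lambda(U)\le\varepsilon$, one can compute a KL strategy and a comparison strategy such that, on every $X\in U$, one of them reaches capital greater than $h$.*

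*Proof.* Take $\theta=2^{-a}<1/h$. Choose $k\ge a$, then $L$, then $m\ge a$, large enough that Proposition 5, with choice (i), gives $\rho<2\theta$. Apply Proposition 3 to $U$ and play one round, with payoff $1/\theta$ on the forecast and 0 off it. On every $X\in U$, at least one forecast is correct. ∎

At each level this construction uses only the part of $U$ enumerated so far. It therefore also works against an opponent who chooses $U$ while watching the strategies being defined.
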